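\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\hc}{h_{\mathrm{crit}}}

\begin{document}

\title[Specializing all iterates of generic maps]{Specializing all iterates of generic polynomials and rational functions over function fields}
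\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odoni and Juul proved that the $n$-th iterate of the generic polynomial or rational function of degree $d$ has Galois group $[S_d]^n$, except for quadratic polynomials in characteristic $2$. Hilbert's irreducibility theorem transfers this to specializations, but only for finitely many $n$ at a time. We show that over function fields it transfers for all $n$ at once, in every degree and characteristic covered by their theorem. Over any global function field the exceptional maps have density zero, with a power saving. Over any field $k$, the exceptional maps with coefficients of bounded degree in $k[T]$ lie in a proper Zariski-closed set.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p\geq0$ and let $f\in K(x)$ have degree $d\geq 2$. The zeros of the iterates of $f$ form a rooted tree on which the absolute Galois group of $K$ acts. So if $f^n$ has $d^n$ distinct zeros, its Galois group $\Gal(f^n/K)$ is a subgroup of the wreath power $[S_d]^n$. One expects that for a typical $f$ it is the whole group for every $n$.

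This expectation comes from the generic case. Consider the two families
\begin{align}
f_\ba(x)&=x^d+a_{d-1}x^{d-1}+\dots+a_0, \tag{P}\\
f_\ba(x)&=\frac{x^d+a_{d-1}x^{d-1}+\dots+a_0}{a_{2d}x^d+\dots+a_{d+1}x+a_d}, \tag{R}
\end{align}
with $m=d$ and $m=2d+1$ parameters respectively. \emph{In case \textup{(P)} we always assume $(d,p)\neq(2,2)$.} Juul \cite[Theorem 1.1]{Juul}, extending Odoni \cite{Odoni}, proved that for any field $k$ and independent indeterminates $\ba$,
\begin{equation}\label{juul}
\Gal(f_\ba^n/k(\ba))\cong[S_d]^n\qquad\text{for all }n.
\end{equation}
She also showed that this fails in the excluded case. For each $n$, the specializations that preserve the group contain a Hilbert set. But infinitely many Hilbert sets may have empty intersection, and Dittmann and Kadets \cite{DK} constructed Hilbertian fields over which no polynomial works for all $n$.

Over number fields, polynomials that work for all $n$ were found by Looper, Benedetto--Juul, Kadets and Specter \cite{Looper,BJ,Kadets,Specter}. They lie in special families. Over function fields of characteristic $0$, Bridy and Tucker \cite{BT} proved a finite index theorem for cubic polynomials. The closest result to ours is due to Hindes and Jones \cite{HJ}, who showed that almost all quadratic polynomials over $\bQ(T)$ work for all $n$. In characteristic $p$ they obtained finite index for certain trinomials, and there are recent results for polynomials related to additive ones \cite{AC,FL}. The preprint \cite{Palimar} announces a maximality criterion over $\F_q(T)$ for $p\nmid 2d(d-1)$. Its hypotheses do not prevent the discriminant of $f^2$ from being a square, and we do not use it.

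We show that over function fields, \eqref{juul} survives almost every specialization at all levels simultaneously. Write $k[T]_N$ for the polynomials of degree at most $N$. If $K$ is a finite separable extension of $\F_q(T)$, let $\cO$ be the integral closure of $\F_q[T]$ in $K$, fix a basis $\omega_1=1,\omega_2,\dots$ of $\cO$ over $\F_q[T]$, and put $\cO_N=\sum_u\F_q[T]_N\,\omega_u$.

\begin{theorem}\label{main}
Let $d\geq2$ and consider either of the families \textup{(P)} and \textup{(R)}.
\begin{enumerate}
\item Let $K$ be a finite separable extension of $\F_q(T)$. There is $\delta=\delta(d,p)>0$ such that all $\ba\in\cO_N^m$, apart from a proportion $O(q^{-\delta N})$ as $N\to\infty$, satisfy
\[\Gal(f_\ba^n/K)\cong\Gal(f_\ba^n/K\overline\F_q)\cong[S_d]^n\qquad\text{for all }n\geq1.\]
\item Let $k$ be an algebraically closed field of any characteristic and let $N\geq1$. The affine space $k[T]_N^m$ has a nonempty Zariski-open subset on which
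\[\Gal(f_\ba^n/k(T))\cong[S_d]^n\qquad\text{for all }n\geq1.\]
\end{enumerate}
\end{theorem}

The restrictions on $d$ and $p$ are exactly those of \eqref{juul}; in particular, wild ramification is allowed. The error in (1) cannot be smaller than a fixed power of $q^{-N}$, since $a_0=0$ is always exceptional. We do not determine the best $\delta$, and the implied constant is ineffective. The proof uses $d/dT$, so it leaves the analogue of (1) for number fields open.

In Theorem \ref{sufficient} we give conditions under which maximality at one fixed level implies maximality at all levels. We then show that most maps satisfy these conditions. As in \cite{Juul,Looper,Specter}, the inductive step uses primes whose inertia group is generated by a transposition. These come from zeros of $f^n(\gamma)$, where $\gamma$ is a critical point.

The difficulty is that a typical map has several unrelated critical orbits, which might share their zeros. We show that they share very few. This is done with an auxiliary polynomial in the manner of Stepanov \cite{Stepanov}; compare the bounds of Corvaja and Zannier \cite{CZ} for common divisors of $u-1$ and $v-1$ with $u,v$ units. The auxiliary polynomial does not vanish because the derivatives of two critical orbits are algebraically independent in a limiting sense (Theorem \ref{independence}). That statement is the heart of the paper.

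Section \ref{prelim} contains preliminaries and Section \ref{zeros} treats common zeros. Theorem \ref{sufficient} is proved in Section \ref{galois} and Theorem \ref{main} in Section \ref{special}. Section \ref{applications} gives two applications. In the first, the density ``less than $\epsilon$'' in the theorem of Odoni and Juul on primes dividing orbits is replaced by density zero over global function fields.

\section{Preliminaries}\label{prelim}

\subsection{Wreath Products}
The group $[S_d]^n$ is the automorphism group of the $d$-ary rooted tree of height $n$, and we view it as acting on the $d^n$ leaves. We call $f$ \emph{maximal at level $n$} over $K$ if it has degree $d$, the set $f^{-n}(0)$ has $d^n$ points, and $\Gal(f^n/K)=[S_d]^n$. This implies maximality at all lower levels.

\begin{lemma}\label{wreath}
Let $G$ be a proper subgroup of $[S_d]^n$ that maps onto $[S_d]^{n-1}$. Then each leaf is moved by at most $d-2$ transpositions of $G$.
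\end{lemma}

\begin{proof}
A transposition in $[S_d]^n$ exchanges two leaves with the same parent. If $d-1$ transpositions of $G$ move one leaf, they generate the symmetric group on that leaf and its siblings. The $G$-conjugates of this group generate the kernel of $[S_d]^n\to[S_d]^{n-1}$, so $G$ is not proper.
\end{proof}

\subsection{Heights and Derivatives}
Until the end of Section \ref{galois}, $k$ is algebraically closed and $K$ is a fixed finite separable extension of $k(T)$. A \emph{place} is a valuation $v$ of $\overline K$ extending a normalized valuation of $k(T)/k$. We give the extensions of each valuation of $k(T)/k$ their Galois-invariant probability measure, and write $|\Sigma|$ for the measure of a set of places. Put $v^\pm=\max(0,\pm v)$. The height of a tuple is $h(z)=\int\max_tv^-(z_t)$, so $h(T)=1$. For a single $z\neq0$ the product formula gives $h(z)=\int v^+(z)$, and the zeros of $z$ have measure at most $[k(T,z):k(T)]\,h(z)$. Projective heights are normalized in the same way. By Gauss's lemma, the projective height of a polynomial is the sum of the heights of its roots.

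For $f=f_\ba$ of degree $d$, put $h(f)=h(\ba)$. The canonical height satisfies $\hat h_f\circ f=d\,\hat h_f$ and the standard bound
\begin{equation}\label{canonical}
|\hat h_f-h|\leq C(d)\,h(f).
\end{equation}
Set $\kappa=1/d$ in case (P) and $\kappa=1/(d-1)$ in case (R). By induction, the numerator of $f_\ba^n$ has degree in $\ba$ at most $d^{n-1}$ or $(d^n-1)/(d-1)$ respectively. Hence
\begin{equation}\label{roots}
\sum_{f^n(\beta)=0}h(\beta)\leq\kappa\,d^nh(f).
\end{equation}

Let $\partial_r$ be the Hasse derivatives of $K^{\rm sep}$ with respect to $T$, and let $\partial=\partial_1$. Thus $\tau(z)=\sum_r\partial_r(z)s^r$ is the $k$-algebra homomorphism with $\tau(T)=T+s$ and $\tau(z)\equiv z \bmod s$. Implicit differentiation of the minimal polynomial gives
\begin{equation}\label{derivative}
h(\partial_rz)\leq C\,h(z),
\end{equation}
where $C$ depends only on $r$ and $[k(T,z):k(T)]$. For a rational function $F$, we write $F'$ for the derivative in $x$ and $\partial F$ for the derivative in $T$ with $x$ held fixed.

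\subsection{Critical Orbits of Generic Maps}
All critical points are called \emph{free}, except $\infty$ in case (P). A point is \emph{postcritical} if it equals $f^j(\gamma)$ with $j\geq1$ and $\gamma$ free. Let $\nu=2$ if $p=2$, and $\nu=1$ otherwise.

\begin{lemma}\label{generic}
Let $f=f_\ba$, where the entries of $\ba$ are algebraically independent over the prime field.
\begin{enumerate}
\item Free critical points exist. Each has local degree $2$ and is a zero of $f'$ of order $\nu$, and its orbit does not meet the orbit of $\infty$. The critical values are separable over the field generated by $\ba$.
\item The points $f^j(\gamma)$, for $j\geq0$ and $\gamma$ free, are pairwise distinct.
\item Some algebraically closed field $k_0$ contains all differences of postcritical points but contains no postcritical point. In particular, $0$ is not postcritical.
\end{enumerate}
\end{lemma}

\begin{proof}
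A separable map of degree $d$ is ramified, and in case (P) the polynomial $f'$ is nonconstant. So free critical points exist. The claim about $\infty$ is clear in case (P), and in case (R) it follows on conjugating by a generic M\"obius transformation.

Let $\cM=\Rat_d$ in case (R). In case (P), let $\cM$ be the space of all polynomials of degree at most $d$; after conjugation by a transcendental scalar, $f$ is a generic point of $\cM$. Prescribing a free critical point $\gamma$ of $g\in\cM$ and its image imposes two independent linear conditions on $g$. (We allow $g'=0$.) So the pairs $(g,\gamma)$ form an irreducible variety of dimension $\dim\cM$, and $(f,\gamma)$ satisfies every open condition that holds for one pair.

Take $\gamma=0$. Its orbit is infinite for $x^d+b$ with $b$ transcendental. Its local degree is $2$ for $x^d+x^2$, or for $x^2$ if $d=2$. When $p=2$, the derivative vanishes to even order, and the order is $2$ for $x^d+x^3$, $x^3$ or $x^2/(1+x)$ according as $d>3$, $d=3$ or $d=2$.

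Now prescribe two distinct free critical points and their images. In case (P) we may assume $d\geq3$, and we get four independent linear conditions by Hermite interpolation. In case (R) we also get four if the images differ, while the triples $(g,\gamma,\gamma')$ with equal images have dimension less than $\dim\cM$. So $(f,\gamma,\gamma')$ is the generic point of an irreducible variety. That variety contains a triple in which both points are fixed: use interpolation in case (P) and $(x^d,0,\infty)$ in case (R). This proves (2).

If $p\neq2$, then $\gamma$ is separable. If $p=2$, write $f(x)=g_0(x^2)+xg_1(x^2)$. Then $\gamma^2$ is a simple zero of $g_1$, and $f(\gamma)=g_0(\gamma^2)$ is separable. This completes (1).

For (3), return to the original $f$ and let $c$ be a finite critical value. The map $f(x+c)-c$ has $0$ as a critical value, so it is defined over an algebraically closed field $k_0$ of transcendence degree less than $m$. All postcritical points of $f$ lie in $c+k_0$, and $c\notin k_0$ because $f$ is defined over $k_0(c)$.
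\end{proof}

\subsection{Generic Sequences}\label{sequences}
To obtain uniform statements we pass to an ultraproduct with a normalized height, as in the theory of globally valued fields \cite{GVF}. No results of that theory are needed. Fix a nonprincipal ultrafilter on the positive integers. All limits, estimates and assertions in the index $i$ are understood along it.

A \emph{generic sequence} consists of maps $f_i=f_{\ba_i}$ with $\ba_i\in K^m$ and integers $n_i\to\infty$, such that no fixed nonzero polynomial over the prime field vanishes at $(\ba_i,\partial\ba_i)$. Put
\[M_i=h(f_i)\geq 1/[K:k(T)],\qquad H_i=d^{n_i}M_i.\]
Let $\cL$ be the field of sequences $z=(z_i)$ in $\overline K$ of bounded degree over $K$ with $h(z_i)=O(H_i)$, modulo the ultrafilter. For tuples in $\cL$, set $\bh(z)=\lim h(z_i)/H_i$. The elements with $\bh=0$ form an algebraically closed field $\Omega$. It is the algebraic closure of its subfield $\cK$ of sequences from $K$, and $\cK$ is stable under all $\partial_r$ by \eqref{derivative}. The \emph{locus} of a tuple in $\cL$ is its Zariski closure over $\Omega$.

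The $f_i$ define a map $f=f_\ba$ over $\cK$, and the $2m$ entries of $(\ba,\partial\ba)$ are algebraically independent over the prime field. We usually drop the index $i$. A sequence of sets of places is \emph{negligible} if its measure is $o(H)$. The symbol $\epsilon_v$ denotes a nonnegative function of the place with integral $o(H)$. It may change from line to line, and may depend on any fixed data over $\Omega$. For $b\in\Omega^*$ we have $|v(b)|\leq\epsilon_v$, and $b$ is a unit outside a negligible set.

For tuples $z$ in $\cL$ and $b\neq z$ in $\Omega$, define
\[\lambda_v(z,b)=\min_tv^+(z_t-b_t),\qquad\langle z,b\rangle=\lim\frac1H\int\lambda_v(z,b).\]
For single elements, $\langle z,b\rangle=\bh(z)$, and we also put $\lambda_v(z,\infty)=v^-(z)$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If a rational map $R$ between affine spaces over $\Omega$ is regular at $b$ and $z$, then $\lambda_v(R(z),R(b))\geq\lambda_v(z,b)-\epsilon_v$. In particular, if $\langle z,b\rangle>0$, then $b$ lies in the locus of $z$.
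\item Let $P\in\Omega[X,Y]$ vanish at $(x,y)\in\cL^2$, and let $c\in\Omega$. Suppose that $P(c,Y)$, as a binary form of degree $\deg_YP\geq 1$, is nonzero with distinct roots $b\in\bP^1(\Omega)$. Then $\lambda_v(x,c)\leq\max_b\lambda_v(y,b)+\epsilon_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coordinate of $R(z)-R(b)$ has the form $\sum_t(z_t-b_t)U_t(z)/V(z)$, with polynomials $U_t,V$ and $V(b)\neq0$. Once $\lambda_v(z,b)$ exceeds a suitable $\epsilon_v$, we have $v(V(z))=v(V(b))$ and $v(U_t(z))\geq-\epsilon_v$. This gives the inequality in (1). For the last assertion of (1), take $R$ to be a polynomial vanishing at $z$.

For (2), choose homogeneous coordinates for $y$ whose least valuation is $0$. At these coordinates the form $P(c,\cdot)$ has valuation at least $\lambda_v(x,c)-\epsilon_v$. At most one of its linear factors has valuation above a suitable $\epsilon_v$, and the factor belonging to $b$ has valuation at most $\lambda_v(y,b)+\epsilon_v$.
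\end{proof}

We also need Siu's criterion: if $\xi,\eta$ are nef $\bQ$-divisors on a projective variety of dimension $t$ and $\xi^t>t\,\xi^{t-1}\eta$, then $\xi-\eta$ is big \cite[Theorem 2.2.15]{Laz}. It holds in every characteristic; see \cite[Section 3.3]{Dang}. Our use of it follows Silverman \cite{Silverman}.

\begin{lemma}\label{siu}
Let $z'\in\cL^a$ and $z''\in\cL^t$, and suppose that the locus $Y\subseteq\bP^a\times\bP^t$ of $(z',z'')$ has dimension $t$. Let $\eta$ and $\xi$ be the hyperplane classes of $\bP^a$ and $\bP^t$, pulled back to $Y$. Then
\[(\xi^t)\,\bh(z')\leq t\,(\xi^{t-1}\eta)\,\bh(z'').\]
\end{lemma}

\begin{proof}
Take positive integers $u,b$ with $u(\xi^t)>tb(\xi^{t-1}\eta)$. After scaling $u$ and $b$, the divisor $u\xi-b\eta$ has a nonzero section. Let $w\in\cL^*$ be its value at $(z',z'')$ in affine coordinates. Then $w$ and each $w(z'_j)^b$ come from sections of $u\xi$. Such sections are integral, and homogeneous of degree $u$, over the homogeneous coordinate ring of $\bP^t$. Therefore
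\[-v(w)+b\max_jv^-(z'_j)\leq u\max_jv^-(z''_j)+\epsilon_v.\]
Integration gives $b\,\bh(z')\leq u\,\bh(z'')$, and we let $b/u$ increase to its supremum.
\end{proof}

\section{Common Zeros of Critical Orbits}\label{zeros}

Fix a generic sequence. Throughout this section $l$ is an ordinary integer, independent of $i$, and we write $F=f^l$ and $D=d^l$.

\subsection{Jets}
Let $J_r=\bA^{r+1}$, with coordinates $x,e_1,\dots,e_r$. Give $x$ weight $0$ and $e_t$ weight $t$. The \emph{weight} of a polynomial is the largest weight of its monomials. Define $\phi:J_r\dashrightarrow J_r$ by applying $\tau$ to the coefficients of $f$, substituting $x+e_1s+\dots+e_rs^r$, and taking the coefficients of $1,s,\dots,s^r$. For separable $z$ put $\bj_rz=(z,\partial_1z,\dots,\partial_rz)$. Then $\phi(\bj_rz)=\bj_rf(z)$.

The map $\phi^l$ is obtained in the same way from $F$, and it is regular wherever $F(x)\neq\infty$. We have $e_1\circ\phi^l=F'(x)e_1+(\partial F)(x)$, and in general
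\begin{equation}\label{triangular}
e_t\circ\phi^l=F'(x)e_t+(\text{a polynomial in }e_1,\dots,e_{t-1}\text{ of weight at most }t).
\end{equation}
The coefficients are rational functions of $x$ of degree $O_t(D)$. So $\phi^l$ does not raise weights, and it maps the fiber over $x$ isomorphically to the fiber over $F(x)$ when $F'(x)\neq0$.

Fix a free critical point $\gamma$. For $1\leq j\leq l$, put
\[c_j=f^j(\gamma),\qquad\dot c_j=(\partial(f^j))(\gamma),\qquad S_{j,l}=f^{-(l-j)}(\gamma).\]
The chain rule gives $\phi(c_j,\dot c_j)=(c_{j+1},\dot c_{j+1})$. By Lemma \ref{generic}, $S_{j,l}$ consists of $d^{l-j}$ finite points, and $F'$ vanishes at each. For $r\geq1$, let $\Lambda_j\subset J_r$ be the subspace $x=c_j$, $e_1=\dot c_j$.

\begin{lemma}\label{dense}
For $\rho\in S_{j,l}$, the map $\phi^l$ sends the fiber $x=\rho$ dominantly to $\Lambda_j$. The union of the $\Lambda_j$ is Zariski dense in $J_r$.
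\end{lemma}

\begin{proof}
By \eqref{triangular}, the first assertion reduces to $l=j=1$. On the fiber $x=\gamma$, the function $e_2\circ\phi$ is a quadratic polynomial in $e_1$, and for $t\geq3$
\[e_t\circ\phi=\big(f''(\gamma)e_1+(\partial f)'(\gamma)\big)e_{t-1}+(\text{a polynomial in }e_1,\dots,e_{t-2}).\]
So it is enough that $(\partial f)'(\gamma)\neq0$. This quantity is a linear form in $\partial\ba$ with coefficients algebraic over the field generated by $\ba$. If $B$ is the denominator of $f$, the coefficients of $\partial a_0$ and $\partial a_1$ are $(1/B)'(\gamma)$ and $(x/B)'(\gamma)$, which are not both zero. The first assertion follows.

Next, $f$ has a separable finite fixed point whose multiplier $\mu$ satisfies $\partial\mu\neq0$. Indeed, translation identifies the space of maps with a marked fixed point birationally with $\bA^1\times\{a_0=0\}$, where $\mu$ is one of a system of rational coordinates. Its function field is separable over the field generated by $\ba$, because $\mu\neq1$. So $\partial\mu$ is also a nonzero linear form in $\partial\ba$.

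Suppose that the points $(c_j,\dot c_j)$ are not dense in $J_1$. Let $Z$ be the union of the curves in their closure. Since the $c_j$ are distinct, $Z$ is nonempty and has no vertical component, and $\phi$ maps $Z$ into itself. Let $Z_x\subset\overline{\Omega(x)}$ be its generic fiber, with $t$ elements. The map $e\mapsto F'(x)e+(\partial F)(x)$ is a bijection from $Z_x$ to $Z_{F(x)}$. Below, $Q$ is a sufficiently large power of $p$, or $Q=1$ if $p=0$.

If $t\geq2$, let $R\in\Omega(x)^*$ be the product of $(e-\tilde e)^Q$ over ordered pairs of distinct elements of $Z_x$. Then
\[R(F(x))=F'(x)^{t(t-1)Q}R(x).\]
Choose $j$ such that $c_j$ is neither a zero nor a pole of $R$. For large $l$, some $\rho\in S_{j,l}$ is not a pole of $R$, and putting $x=\rho$ gives a contradiction.

If $Z_x=\{e\}$, then $R=e^Q\in\Omega(x)$ satisfies
\[R(f(x))=f'(x)^QR(x)+(\partial f)(x)^Q.\]
Translate the fixed point found above to $0$; this conjugates $\phi$ by a translation of $J_1$. Now $f=\mu x+\cdots$ and $\partial f=(\partial\mu)x+\cdots$. If $R$ had order $u<Q$ at $0$, we would get $\mu^u=\mu^Q$, which is impossible as $\partial\mu\neq0$. So $R$ has order at least $Q$. Comparing coefficients of $x^Q$ then gives $\partial\mu=0$, a contradiction.
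\end{proof}

\begin{lemma}\label{growth}
Let $\Omega'\supseteq\Omega$ be a field and let $A\in\Omega'[x,e_1,\dots,e_r]$ have positive weight. Write $A\circ\phi^l=\chi(x)A_l$, where $\chi\in\Omega'(x)$ and $A_l$ is a primitive polynomial in $e_1,\dots,e_r$ over $\Omega'[x]$. Then $\deg_xA_l\to\infty$ as $l\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $e_r$ occurs in $A$. By Lemma \ref{dense} there is a $j$ such that $A$ does not vanish identically on $\Lambda_j$. For $\rho\in S_{j,l}$, the function $A\circ\phi^l$ is regular and not identically zero on the fiber $x=\rho$. Hence $\chi(\rho)\neq0,\infty$. By \eqref{triangular}, the leading coefficient of $A\circ\phi^l$ in $e_r$ vanishes on this fiber. So that of $A_l$ is divisible by $x-\rho$, and $\deg_xA_l\geq d^{l-j}$.
\end{proof}

\subsection{Algebraic Independence}

\begin{definition}
A \emph{tower} in $J_r$ is a sequence $z_0,z_1,\ldots\in J_r(\cL)$ such that $\phi(z_{l+1})=z_l$ and $\bh(z_l)=O(d^{-l})$, and such that the first coordinate $x_0$ of $z_0$ has $\bh(x_0)>0$.
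\end{definition}

The first coordinates satisfy $\bh(x_l)=d^{-l}\bh(x_0)$, so they are transcendental over $\Omega$. By \eqref{triangular}, $\Omega(z_l)$ is a finite extension of $\Omega(z_0)$. Dropping finitely many terms of a tower gives another tower; we call this a \emph{shift}.

\begin{proposition}\label{one}
In a tower, the coordinates of each $z_l$ are algebraically independent over $\Omega$.
\end{proposition}

\begin{proof}
Take a counterexample with $r$ minimal. Then $r\geq1$, and the locus of $z_l$ is defined by an irreducible polynomial $P_l$ that involves $e_r$. Since $P_{l+1}$ divides the numerator of $P_l\circ\phi$, the weights of the $P_l$ do not increase. After a shift they all equal some $w$. Then $P_0\circ\phi^l$ is $P_l$ times a function of $x$, so $\deg_xP_l\to\infty$ by Lemma \ref{growth}. But Lemma \ref{siu}, applied in $\bP^1\times\bP^r$, gives
\[(\deg_xP_l)\,\bh(x_l)\leq rw\,\bh(z_l),\]
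so $\deg_xP_l$ is bounded.
\end{proof}

Call a free critical point $\gamma$ \emph{large} if $\lim\hat h_{f_i}(\gamma_i)/M_i>0$. For such a point, $f_i^t(\gamma_i)\neq\infty$ for all $t$: this follows from \eqref{canonical} when $t$ exceeds a fixed bound, and from Lemma \ref{generic} below that bound. If $\gamma$ is large, then $x_l=f^{n-l}(\gamma)$ is a tower in $J_0$. We call these towers and their shifts \emph{critical towers}.

Their terms lie in the field $L=L_i$ generated over $K$ by the finite critical values of $f_i$. This field is separable of bounded degree over $k(T)$. So by \eqref{derivative}, $(\bj_rx_l)_l$ is a tower in $J_r$ for every $r$. Moreover, $L$ has boundedly many generators of height $O(M)$, so its genus is $O(M)$ by Castelnuovo's inequality. Thus the differential $dT$ of $L$ has $O(M)$ zeros, counted with multiplicity. It follows that $T-T(v)$ is a uniformizer of $L$ outside a negligible set of places, and that for $z\in L$
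\begin{equation}\label{order}
v(\partial z)\geq v(z)-1-\epsilon_v,\qquad v^-(\partial z)\leq2v^-(z)+\epsilon_v.
\end{equation}

\begin{theorem}\label{independence}
Let $(x_l)$ and $(y_l)$ be critical towers with $x_0,y_0$ algebraically independent over $\Omega$. Then for each $l$, the elements $\partial_tx_l$ and $\partial_ty_l$, $t\geq0$, are algebraically independent over $\Omega$.
\end{theorem}

\begin{proof}
Use coordinates $x,e_1,\dots,e_r$ and $y,e'_1,\dots,e'_{r'}$ on $J_r\times J_{r'}$, and put $\Phi=\phi\times\phi$. Let $\codim(r,r')$ be the codimension of the locus of $(\bj_rx_l,\bj_{r'}y_l)$. It does not depend on $l$. Suppose that it is positive for some $(r,r')$.

\emph{Step 1: the codimension reaches $2$.} Otherwise the ideal of all relations over $\cK$ among the derivatives of $x_0$ and $y_0$ is generated by one irreducible polynomial $P$. This ideal is stable under the $\partial_u$, acting on coefficients and by $\partial_ue_t=\binom{t+u}{t}e_{t+u}$, where $e_0=x$, and likewise for $y$. These operators do not raise total degree, so each $\partial_uP$ is a scalar multiple of $P$.

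Let $P^*$ be the part of $P$ of highest weight $w$. For $u\geq1$, the part of $\partial_uP$ of weight $w+u$ must vanish, and it is obtained from $P^*$ by differentiating only the variables. Hence $P^*$, evaluated at the jets of any two polynomials in a new variable $S$, is independent of $S$. The jets at $S=0$ and $S=1$ can be prescribed arbitrarily, so $P^*$ is constant. Then $P$ is constant, which is absurd.

Raising $r$ or $r'$ by one raises the codimension by at most one. So, after exchanging the towers if necessary, we may fix $r\geq1$ and $r'$ with
\[\codim(r-1,r')=1,\qquad\codim(r,r')=2.\]
Let $P_l$ be the irreducible polynomial over $\Omega$ defining the locus of $(\bj_{r-1}x_l,\bj_{r'}y_l)$. It has positive weight by hypothesis, and it involves both groups of variables by Proposition \ref{one}. After a shift its weight is independent of $l$, and then
\[P_0\circ\Phi^l=\chi_l(x,y)P_l,\qquad\chi_l\in\Omega(x,y).\]
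The divisor of $\chi_l$ in $\bA^2$ is supported on the lines where $x$ or $y$ is a pole or a critical point of $F$. Indeed, elsewhere $\Phi^l$ is regular and an isomorphism on fibers, and $P_0$ has no factor in $\Omega[x,y]$.

Choose a polynomial $W$ that vanishes at $(\bj_rx_0,\bj_{r'}y_0)$ and is not divisible by $P_0$. We may assume that $y-c$ divides $W$ for every finite critical value $c$ of $f$. The set $P_0=W=0$ has codimension at least $2$ in $J_r\times J_{r'}$. So for $z$ in a dense open subset of $J_r$, the polynomial $P_0(z,\cdot)$ is nonconstant and coprime to $W(z,\cdot)$. By Lemma \ref{dense} we can fix $j$ such that this holds at the generic point $z$ of $\Lambda_j$. Let $A$ be an irreducible factor of $P_0(z,\cdot)$ over $\Omega'=\overline{\Omega(z)}$.

\emph{Step 2: $A=0$ has many preimages.} We claim that there are numbers $\theta_l\to\infty$ with the following property. For any field $\Omega''\supseteq\Omega'$, the $y$-line over $\Omega''(e'_1,\dots,e'_{r'})$ has closed points of total degree at least $\theta_l$ at which $F$ is finite and unramified and $\phi^l(y,e')$ is a generic point of $A=0$.

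If $A$ has positive weight, the polynomial $A_l$ of Lemma \ref{growth} has boundedly many irreducible factors, since each has positive weight. A factor of largest degree in $y$ gives the required point; there $y$ is transcendental over $\Omega''$.

Otherwise $A=y-b$, and $b$ is not a critical value by the choice of $W$. By Lemma \ref{generic}(2), at most one of the $d$ points of $f^{-1}(b)$ lies in a critical orbit. So $F^{-1}(b)$ has at least $d^{l-1}-1$ finite unramified points. This proves the claim.

\emph{Step 3: $\partial_rx_l$ has many poles.} Let $\Omega_1=\Omega(e_1,\dots,e_{r-1},e'_1,\dots,e'_{r'})$, and let $\Gamma$ be defined by $P_l=0$ in the $(x,y)$-plane over $\Omega_1$. Take $\rho\in S_{j,l}$. The point $\phi^l(\rho,e_1,\dots,e_r)$ does not depend on $e_r$, because $F'(\rho)=0$. By Lemma \ref{dense} it is a generic point of $\Lambda_j$. Identify it with $z$, and apply Step 2 with $\Omega''=\overline{\Omega(e_1,\dots,e_{r-1})}$.

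At the resulting points $(\rho,y)$ we have $P_0\circ\Phi^l=0$. The function $\chi_l$ is a unit there, since $P_0(z,\cdot)\neq0$ shows that the line $x=\rho$ is not in its divisor. So these points lie on $\Gamma$. In particular $\Gamma$ is an integral curve, with function field $\Omega(\bj_{r-1}x_l,\bj_{r'}y_l)$. Varying $\rho$, we obtain closed points of $\Gamma$ of total degree at least $d^{l-j}\theta_l$ over $\Omega_1$.

View $W\circ\Phi^l$ as a polynomial in $e_r$. At each of these points its coefficients are regular, and it specializes to a nonzero constant. Since $\partial_rx_l$ is a root of this polynomial, it has a pole at every place of the function field $\Omega(\bj_rx_l,\bj_{r'}y_l)/\Omega_1$ above them. Thus $\partial_rx_l$ is transcendental over $\Omega_1$, and
\begin{equation}\label{poles}
[\Omega(\bj_rx_l,\bj_{r'}y_l):\Omega_1(\partial_rx_l)]\geq d^{l-j}\theta_l.
\end{equation}

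\emph{Step 4: heights.} Apply Lemma \ref{siu} with $z'=(x_l,y_l)$ and with $z''$ the remaining $t=r+r'$ coordinates. By \eqref{poles}, $(\xi^t)\geq d^{l-j}\theta_l$. The locus is a component of the proper intersection in $\bP^2\times\bP^t$ of the hypersurfaces defined by $P_l$ and by the numerator of $W\circ\Phi^l$. Both have bidegree $(O(d^l),O(1))$, so $(\xi^{t-1}\eta)=O(d^l)$. Since $\bh(z')\geq d^{-l}\bh(x_0)$ and $\bh(z'')=O(d^{-l})$, the lemma shows that $\theta_l$ is bounded. This is a contradiction.
\end{proof}

\subsection{Auxiliary Polynomials}
The first lemma adapts the differential method of Osgood \cite{Osgood}; see also \cite{HJ}.

\begin{lemma}\label{tangent}
Let $z_l=(x_l,\dot x_l)$ be a tower in $J_1$, and let $b,\dot b\in\Omega$ with $b$ not postcritical. Then $\langle z_0,(b,\dot b)\rangle=0$.
\end{lemma}

\begin{proof}
The set $F^{-1}(b)$ has $D$ points $\alpha$, and Lemma \ref{local}(2) gives
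\[\lambda_v(x_0,b)\leq\max_\alpha\lambda_v(x_l,\alpha)+\epsilon_v.\]
The function $(e-(\partial F)(x))/F'(x)$ takes $(x_l,\dot x_0)$ to $\dot x_l$. For finite $\alpha$ it is regular at $(\alpha,\dot b)$; call its value $\dot\alpha$. Some nonzero polynomial $R$ over $\Omega$ of degree at most $\sqrt{2D}$ vanishes at all the points $(\alpha,\dot\alpha)$. By Lemma \ref{local}(1),
\[\lambda_v(z_0,(b,\dot b))\leq v^+(R(z_l))+v^-(x_l)+\epsilon_v.\]
Now $R(z_l)\neq0$ by Proposition \ref{one}. So $\langle z_0,(b,\dot b)\rangle\leq(\sqrt{2D}+1)\bh(z_l)$, and this tends to $0$ as $l\to\infty$.
\end{proof}

\begin{lemma}\label{stepanov}
Let $(x_l)$ and $(y_l)$ be critical towers with $x_0,y_0$ algebraically independent over $\Omega$. Then the set $\Sigma$ of common zeros of $x_0$ and $y_0$ is negligible.
\end{lemma}

\begin{proof}
Fix $r\geq1$, put $\sigma=r+1$, and choose $w$ with $\binom{w+3r}{2r}\leq2\binom{w+2r}{2r}$. Let $\cR$ be the coordinate ring of $J_r\times J_r$ over $\cK$. Extend $\tau$ to a ring homomorphism $\cR\to\cR[s]/(s^\sigma)$ by sending $e_t$ to the coefficient of $S^t$ in $\sum_{u=0}^re_u(S+s)^u$, where $e_0=x$, and likewise for the second factor.

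Let $V\subset\cR$ consist of the polynomials of degree at most $\sqrt{2\sigma}D$ in each of $x$ and $y$, and of total degree at most $w$ in the other $2r$ variables. Let $A$ be the numerator of $F$. Modulo $(A(x),A(y))$, the set $\tau(V)$ lies in a $\cK[s]$-module of dimension at most
\[\sigma D^2\binom{w+3r}{2r}<\dim V\]
over $\cK$. If we let $\cK$ act on this module through $\tau$, the map becomes linear. The dimension is unchanged, as the filtration by powers of $s$ shows. So there is a nonzero $R\in V$ with
\begin{equation}\label{ideal}
\tau(R)\in(A(x),A(y)).
\end{equation}
By Theorem \ref{independence}, $\zeta=R(\bj_rx_l,\bj_ry_l)$ is nonzero.

Discard a negligible set of places so that, at the others, $\pi=T-T(v)$ is a uniformizer of $L$ and all coefficients occurring in $F$, in $R$ and in an identity witnessing \eqref{ideal} are integral. Let $v\in\Sigma$ be one of the remaining places, and suppose that $x_l$ and $y_l$ are integral at $v$. On polynomials with integral coefficients, define a homomorphism $\psi$ to $k[\pi]/(\pi^\sigma)$ as follows. Send each coefficient to its residue in $k$, send $s$ to $\pi$, and send $e_t$ to the coefficient of $S^t$ in $\sum_{u=0}^r(\partial_ux_l)(S-\pi)^u$; treat the second factor in the same way.

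By Taylor's formula, $\psi\circ\tau$ is evaluation at $(\bj_rx_l,\bj_ry_l)$ modulo $\pi^\sigma$, while $\psi(x)$ and $\psi(y)$ are the residues of $x_l$ and $y_l$. As $v\in\Sigma$, the map $\psi$ kills $A(x)$ and $A(y)$. Hence $v(\zeta)\geq\sigma$ by \eqref{ideal}. Allowing for the poles of $x_l$ and $y_l$, we get
\[\lim\frac{|\Sigma|}H\leq\frac{\bh(\zeta)}\sigma+\bh(x_l)+\bh(y_l)\leq\sqrt{\frac2\sigma}\,\big(\bh(x_0)+\bh(y_0)\big)+O_\sigma(d^{-l}).\]
Let $l\to\infty$ and then $\sigma\to\infty$.
\end{proof}

\begin{lemma}\label{curve}
Let $(x_l)$ and $(y_l)$ be critical towers such that the locus of $(x_0,y_0)$ is a curve. Then this curve has infinitely many points with both coordinates postcritical.
\end{lemma}

\begin{proof}
Let $P\in\cK[X,Y]$ be the irreducible polynomial vanishing at $(x_0,y_0)$, scaled to have a coefficient equal to $1$. At $(x_0,y_0)$ we have
\begin{equation}\label{implicit}
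P_X\,\partial x_0+P_Y\,\partial y_0+\partial P=0.
\end{equation}
If $P_X$ and $P_Y$ were both the zero polynomial, then $p>0$ and $P\mid\partial P$, so $\partial P=0$ and $P$ would be a $p$-th power. By symmetry we may assume $P_Y\neq0$.

For large $j$, the polynomial $P(c_j,Y)$ has full degree and simple roots. We have $x_0=f^j(x_j)$ and
\[\partial x_0=(f^j)'(x_j)\,\partial x_j+(\partial(f^j))(x_j).\]
At places where $\lambda_v(x_j,\gamma)>0$, \eqref{order} gives $v^-(\partial x_j)\leq\epsilon_v$. Since $(f^j)'(\gamma)=0$, Lemma \ref{local}(1) yields
\[\langle(x_0,\partial x_0),(c_j,\dot c_j)\rangle\geq\langle x_j,\gamma\rangle=\bh(x_j)>0.\]
By Lemma \ref{local}(2), some root $b$ of $P(c_j,Y)$ satisfies
\[\langle(x_0,\partial x_0,y_0),(c_j,\dot c_j,b)\rangle>0.\]
So $(c_j,b)$ lies on the curve. Solving \eqref{implicit} for $\partial y_0$ and using Lemma \ref{local}(1) again, we find $\dot b\in\Omega$ with $\langle(y_0,\partial y_0),(b,\dot b)\rangle>0$. By Lemma \ref{tangent}, $b$ is postcritical.
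\end{proof}

\begin{theorem}\label{gcd}
Let $\gamma,\gamma'$ be large critical points and let $j\geq0$, with $(\gamma',j)\neq(\gamma,0)$. Then the set of common zeros of $f^n(\gamma)$ and $f^{n-j}(\gamma')$ is negligible.
\end{theorem}

\begin{proof}
Suppose not, and call the two elements $x_0$ and $y_0$. By Lemma \ref{stepanov} their locus is a curve, and by Lemma \ref{local}(1) it passes through $(0,0)$. Translate the curve by $(-c_1,-c_1)$. By Lemmas \ref{curve} and \ref{generic}(3), the translate has infinitely many $k_0$-points, so it is defined over $k_0$. It also contains $(-c_1,-c_1)$, which is a generic point of the diagonal over $k_0$. So the curve is the diagonal, and $x_0=y_0$.

Let $n'_i+1$ be the least $t\geq j$ with $f_i^t(\gamma_i)=f_i^{t-j}(\gamma'_i)$. By Lemma \ref{generic}(2), $n'_i\to\infty$. Thus $(f_i,n'_i)$ is again a generic sequence, with the same large critical points. For this sequence, $x_0\neq y_0$ and $f(x_0)=f(y_0)$. So the locus of $(x_0,y_0)$ is a component of $f(X)=f(Y)$ other than the diagonal. This contradicts Lemma \ref{curve}, because $f$ is injective on the postcritical set.
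\end{proof}

\section{Galois Groups of $f^n(x)$}\label{galois}

For a separable map $f=A/B$ in lowest terms, let $\hc(f)$ be the sum of $\hat h_f$ over the roots of $A'B-AB'$, counted with multiplicity.

\begin{theorem}\label{sufficient}
Let $k$ be algebraically closed, let $K/k(T)$ be finite and separable, and fix one of the families \textup{(P)} and \textup{(R)}. There are an integer $n_0$ and a nonzero polynomial $E$ in $2m$ variables over the prime field with the following property. Suppose that $\ba\in K^m$ and that $f=f_\ba$ satisfies
\begin{enumerate}
\item[(i)] $f$ is maximal at level $n_0$ over $K$,
\item[(ii)] $E(\ba,\partial\ba)\neq0$, and
\item[(iii)] $\hc(f)\geq(2d-3)\kappa\,h(f)$.
\end{enumerate}
Then $f$ is maximal over $K$ at every level.
\end{theorem}

We first describe the places that give transpositions. Condition (3) of the next lemma is what makes the argument work in characteristic $2$, where a simple zero of $f^n(\gamma)$ need not force ramification.

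\begin{lemma}\label{inertia}
Let $f=f_\ba\in K(x)$, and suppose that $f^{-n}(0)$ consists of $d^n$ finite points. Let $\gamma$ be a free critical point and let $v$ be a place such that:
\begin{enumerate}
\item $T-T(v)$ is a uniformizer of $K$, the map $f$ has good reduction, and the free critical points of $f$ reduce bijectively to those of the reduced map, which are finite and have local degree $2$;
\item $v$ is a zero of $f^n(\gamma)$, but not of $f^t(\gamma')$ for any other pair with $1\leq t\leq n$ and $\gamma'$ free;
\item $v$ is not a zero of $\dot c_n=(\partial(f^n))(\gamma)$.
\end{enumerate}
Then $\Gal(f^n/K)$ contains a transposition $(\beta\ \beta')$ with $v(\beta-\beta')\geq\nu/2$.
\end{lemma}

\begin{proof}
Let $z\in k$ be the residue of $\gamma$. By (1) and (2), the reduction of $f^n$ has a double zero at $z$, and its other zeros in $\bP^1$ are simple. By Hensel's lemma, all zeros of $f^n$ lie in the completion $K_v$, except possibly the roots $\beta,\beta'$ of a factor $(x-z)^2+b(x-z)+c$ with $v(b),v(c)\geq1$. Here $v(c)=v(f^n(z))$.

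Since $z$ is constant, $\partial(f^n(z))=(\partial(f^n))(z)$. This has the same residue as $\dot c_n$, so it is a unit by (3). Hence $v(c)=1$ and the factor is Eisenstein. The decomposition group therefore contains $(\beta\ \beta')$. Finally, $(\beta-\beta')^2=b^2-4c$ has valuation at least $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
List the nonzero polynomials in $2m$ variables over the prime field as $E_1,E_2,\dots$. If the theorem is false, then for each $i$ there is a counterexample $f_i$ for $n_0=i$ and $E=E_1\cdots E_i$. Let $n_i>i$ be the first level at which $f_i$ is not maximal. This is a generic sequence, and we again drop the index $i$.

Since $f$ is maximal at level $n-1$, every point of $f^{-n}(0)$ has degree at least $d^{n-1}$ over $K$. So none of them is infinite or critical. Hence $f^{-n}(0)$ consists of $d^n$ finite points, and $f^t(\gamma')\neq0$ for $1\leq t\leq n$ and every free $\gamma'$.

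For a large critical point $\gamma$, let $\Sigma_\gamma$ be the set of places satisfying the conditions of Lemma \ref{inertia}. We claim that
\begin{equation}\label{many}
|\Sigma_\gamma|\geq d^n\hat h_f(\gamma)-o(H).
\end{equation}
Put $x_0=f^n(\gamma)$. At a zero of $x_0$, \eqref{order} gives
\[v(x_0)\leq1+\lambda_v\big((x_0,\partial x_0),(0,0)\big)+\epsilon_v.\]
So by Lemma \ref{tangent} and \eqref{canonical}, the zeros of $x_0$ have measure at least $d^n\hat h_f(\gamma)-o(H)$. It remains to see that each of the three conditions removes a negligible set of these zeros.

By Lemma \ref{generic}, condition (1) holds wherever $T-T(v)$ is a uniformizer and finitely many elements of $\Omega^*$ are units.

For (2), the zeros of $f^t(\gamma')$ have measure $O(d^t\hat h_f(\gamma')+M)$. Summing over $t\leq n$, the points $\gamma'$ that are not large contribute $o(H)$. For any fixed $j$, the pairs with $t\leq n-j$ contribute $O(d^{-j}H)+o(H)$, with a constant independent of $j$. The finitely many remaining pairs contribute $o(H)$ by Theorem \ref{gcd}. Now let $j\to\infty$.

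For (3), the recurrence $\dot c_{t+1}=f'(c_t)\dot c_t+(\partial f)(c_t)$ gives $h(\dot c_{t+1})\leq h(\dot c_t)+O(d^tM)$. Hence $h(\dot c_t)=O(d^tM)$, and $(c_{n-l},\dot c_{n-l})_l$ is a tower in $J_1$. By Lemma \ref{tangent}, the common zeros of $x_0=c_n$ and $\dot c_n$ are negligible. This proves \eqref{many}.

Let $\mathcal T$ be the set of ordered pairs $(\beta,\beta')$ in $f^{-n}(0)$ for which $(\beta\ \beta')$ is a transposition in $\Gal(f^n/K)$. The sets $\Sigma_\gamma$ are disjoint. So Lemma \ref{inertia}, \eqref{many} and (iii) give
\[\sum_{\mathcal T}\int v^+(\beta-\beta')\geq\nu\sum_{\gamma\text{ large}}|\Sigma_\gamma|\geq d^n\hc(f)-o(H)\geq(2d-3)\kappa H-o(H).\]
On the other hand, Lemma \ref{wreath} and \eqref{roots} give
\[\sum_{\mathcal T}\int v^+(\beta-\beta')\leq\sum_{\mathcal T}\big(h(\beta)+h(\beta')\big)\leq2(d-2)\sum_{f^n(\beta)=0}h(\beta)\leq(2d-4)\kappa H.\]
These bounds are incompatible.
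\end{proof}

\section{Specializations of Generic Polynomials and Rational Functions}\label{special}

We now show that most maps satisfy the conditions of Theorem \ref{sufficient}, beginning with (iii).

\begin{lemma}\label{degree}
There are polynomials $E_0\neq0$ and $A_0,\dots,A_u$ in $m$ variables over the prime field, the latter without common factor and of maximal degree $\sigma\geq3$, such that \textup{(iii)} holds whenever $E_0(\ba)\neq0$ and
\[h(A_0(\ba):\dots:A_u(\ba))\geq(\sigma-3)\,h(\ba).\]
\end{lemma}

\begin{proof}
For the generic map, let $\Delta_j(X)=\prod_\gamma(X-f^j(\gamma))^\nu$, the product being over the free critical points. Up to a factor this is a resultant, so its coefficients are rational functions of $\ba$. Scale them to polynomials $A_0,\dots,A_u$ without common factor, of maximal degree $\sigma_j$. We claim that
\begin{equation}\label{sigma}
\sigma_j\geq(2d-2)\kappa d^j-2.
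\end{equation}
It suffices to find a generic $\ba$, with entries of degree at most $1$ in $T$ over some field of constants, for which $\Delta_j$ has at least this projective height.

In case (R), take $f=g/T$ with $g$ generic and constant. By induction, $f^j(\gamma)$ has a pole at $T=0$ and a zero at $T=\infty$ for $j\geq1$. Since $g(0)$ and $g(\infty)$ are finite and nonzero, $h(f^{j+1}(\gamma))=d\,h(f^j(\gamma))+1$. So $\Delta_j$ has height $(2d-2)(d^j-1)/(d-1)$, as required.

In case (P), take $f=g_0+Tg$ with $g_0,g$ generic and constant, $g_0$ monic of degree $d$, and $g$ of degree $d-1$ with leading coefficient $b$. Then $\Delta_j(X)$ is proportional to $\prod_{f^j(\beta)=X}f'(\beta)$, a polynomial in $T$ and $X$. This has no factor in $T$ alone, since $f'\neq0$ at every finite value of $T$. So the height of $\Delta_j$ is the degree of this product in $T$.

Treat $X$ as a constant and use the absolute value at $T=\infty$. Suppose that $|\alpha|\leq1$ or $|\alpha+bT|\leq1$. Then $(f-\alpha)/T$ reduces to $g$ or $g+b$, both of which are separable. So $f-\alpha$ has $d-1$ roots with $|\beta|\leq1$ and $|f'(\beta)|=|T|$. Its last root has $|\beta+bT|\leq1$ and $|f'(\beta)|=|T|^{d-1}$. By induction this applies to every iterated preimage $\alpha$ of $X$, so the degree is $(2d-2)d^{j-1}$. This proves \eqref{sigma}.

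Outside a hypersurface $E_0=0$, the formation of $\Delta_j$ commutes with specialization. There \eqref{canonical} gives
\[d^j\hc(f_\ba)\geq h(A_0(\ba):\dots:A_u(\ba))-C\,h(\ba),\]
with $C\geq 0$ depending only on $d$. Take $j$ with $\kappa d^j\geq C+5$, and put $\sigma=\sigma_j$.
\end{proof}

The next lemma is a quantitative form of the sieve for coprime values; compare \cite{Poonen}.

\begin{lemma}\label{sieve}
Let $K$ and $\cO_N$ be as in Theorem \ref{main}\textup{(1)}. Apart from a proportion $O(q^{-N/(3\sigma^2)})$, all $\ba\in\cO_N^m$ satisfy
\[h(A_0(\ba):\dots:A_u(\ba))\geq(\sigma-2)N-O(1).\]
\end{lemma}

\begin{proof}
Let $A$ be one of the $A_t$ of degree $\sigma$. Let $B$ be an $\F_p[T]$-linear combination of the $A_t$ that is coprime to $A$ over $\F_p(T)$. It suffices to bound the height of $(A:B)$ from below. Choose $\bb\in\F_p[T]^m$ at which the leading form of $A$ has a nonzero value $c$. If $\ba\in\cO_N^m$ and $z\in\F_q[T]_{N-\deg\bb}$ are independent and uniformly distributed, then $\ba+z\bb$ is uniformly distributed in $\cO_N^m$.

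Write $A(z)$ and $B(z)$ for the values at $\ba+z\bb$. Their resultant $\rho$ with respect to $z$ is a nonzero polynomial in $\ba$, so it vanishes with probability $O(q^{-N})$. Fix $\ba$ with $\rho\neq0$.

We have $A(z)=c\prod_{t=1}^\sigma(z-\theta_t)$. At each of the finitely many places of $K$ above $T=\infty$, extended to $\overline K$, the probability that $-v(z-\theta_t)<N-N/\sigma$ is $O(q^{-N/\sigma})$. Outside these events, $-v(A(z))\geq(\sigma-1)N$ at all places above $\infty$.

The ideal $\mathfrak g(z)=(A(z),B(z))$ of $\cO$ divides $\rho$. As $\rho$ has norm $q^{O(N)}$, the divisor bound leaves $q^{o(N)}$ possibilities for $\mathfrak g(z)$. Suppose that distinct $z_0,\dots,z_\sigma$ give the same ideal $\mathfrak g$, and that their differences have degree at most $N/(2\sigma^2)$. By Lagrange interpolation, $\mathfrak g$ divides $c\prod_{t<t'}(z_t-z_{t'})$. So for large $N$ the integral of $v(\mathfrak g)$ over the finite places is at most $N$. Splitting the range of $z$ into cosets, we see that this integral exceeds $N$ with probability at most $q^{-N/(2\sigma^2)+o(N)}$. For all remaining $z$ we have $h(A(z):B(z))\geq(\sigma-2)N$.
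\end{proof}

For condition (i) we use the following form of Hilbert's theorem.

\begin{lemma}[\cite{BSE}, Theorem 1.1]\label{hilbert}
Let $G\in\F_q(T)[Y_1,\dots,Y_r,X]$ be irreducible and of positive degree in $X$. Among the $r$-tuples $\mathbf y$ of monic polynomials of degree $N$ in $\F_q[T]$, the proportion for which $G(\mathbf y,X)$ is not irreducible over $\F_q(T)$ is $O(Nq^{-N/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Theorem \ref{sufficient} to the field $K\overline\F_q$, and multiply $E$ by $E_0$. We bound the probability that each condition fails.

For (i), we remove constant extensions as in \cite[Section 6.1]{Juul}. Let $K'$ be the constant extension of $K$ of degree $\#[S_d]^{n_0}$. Write $a_t=\sum_u(Y_{tu}-Y'_{tu})\omega_u$ with indeterminates $Y,Y'$. By \eqref{juul}, the splitting field of $f_\ba^{n_0}$ over $K'(Y,Y')$ has group $[S_d]^{n_0}$. It is a finite separable extension of $\F_q(T)(Y,Y')$. Apply Lemma \ref{hilbert} to the minimal polynomial of a primitive element, specializing $Y,Y'$ to monic polynomials of degree $N+1$. This makes $\ba$ uniformly distributed in $\cO_N^m$. After also removing the hypersurface where the specialization degenerates, we find that $f_\ba$ is maximal at level $n_0$ over $K'$, except with probability $O(Nq^{-N/2})$. In that case its splitting field over $K$ is linearly disjoint from $K'$. Every constant extension of $K$ in the splitting field lies in $K'$, so it is trivial. Thus $f_\ba$ is maximal at level $n_0$ over $K\overline\F_q$.

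For (ii) we use a device from \cite{Poonen}. Add $u_t^p+Tw_t^p$ to each $a_t$, where $u_t,w_t\in\F_q[T]$ are independent random polynomials of degree at most $(N-1)/p$. This preserves the distribution of $\ba$ and adds $w_t^p$ to $\partial a_t$. For fixed $\ba$, the value of $E$ becomes a nonzero polynomial of bounded degree in the $u_t^p$ and $w_t^p$. So it vanishes with probability $O(q^{-N/p})$.

Since $h(\ba)\leq N+O(1)$, Lemmas \ref{degree} and \ref{sieve} show that (iii) removes a further proportion $O(q^{-N/(3\sigma^2)})$. So we may take $\delta=\min(1/p,1/(3\sigma^2))$.

(2) Apply Theorem \ref{sufficient} to $k(T)$, and again multiply $E$ by $E_0$. We show that each condition holds on a nonempty open subset of $k[T]_N^m$. For (ii) this is clear, since the values of $\ba$ and $\partial\ba$ at $T=0$ are arbitrary.

For (iii), homogenize the $A_t$ to degree $\sigma$. Their common zeros in $\bP^m$ have codimension at least $2$, so some line not at infinity misses them. Parametrize this line and replace $T$ by $T^N$. We obtain $\ba\in k[T]_N^m$ for which the $A_t(\ba)$, as binary forms of degree $\sigma N$, have no common zero. This is an open condition on $\ba$. It gives $h(A_0(\ba):\dots:A_u(\ba))=\sigma N\geq\sigma h(\ba)$, so Lemma \ref{degree} applies.

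For (i), let $G(\ba,X)\in k[\ba][X]$ be the monic minimal polynomial of an integral primitive element of the generic splitting field at level $n_0$. By \eqref{juul} it has degree $\#[S_d]^{n_0}$. So (i) holds if $\ba(T)$ is not contained in a certain hypersurface and $G(\ba(T),X)$ is irreducible over $k(T)$. Irreducibility is an open condition on polynomials in $k[T][X]$ of bounded degree in $T$ that are monic of fixed degree in $X$. Since $G$ is separable, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} shows that it holds for a general line, that is, for general $\ba\in k[T]_1^m\subseteq k[T]_N^m$. So this open set is also nonempty.
\end{proof}

\section{Applications}\label{applications}

\subsection{Primes Dividing Orbits}
For a global field $K$, a map $f\in K(x)$ and $z\in K$, let $P_f(z)$ be the set of primes at which some $f^n(z)$, $n\geq1$, vanishes. Odoni and Juul showed that for each $\epsilon>0$ there is a Hilbert set of polynomials $f$ for which every $P_f(z)$ has upper density less than $\epsilon$ \cite{Odoni,Juul}. Their argument now gives more.

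\begin{corollary}
Let $K$ be as in Theorem \ref{main}\textup{(1)}. For all $\ba\in\cO_N^m$ apart from a proportion $O(q^{-\delta N})$, the set $P_{f_\ba}(z)$ has Dirichlet density zero for every $z\in K$.
\end{corollary}

\begin{proof}
Let $f$ be maximal at every level. It has no zero in $\bP^1(K)$, so $f^n(z)\neq0$ for $n\geq1$. Fix $n$. For all but finitely many primes in $P_f(z)$, the reduction of $f^n$ has distinct zeros, one of them rational, so Frobenius fixes a leaf. By the Chebotarev density theorem, the upper density of $P_f(z)$ is at most the proportion of elements of $[S_d]^n$ that fix a leaf. This proportion tends to $0$ by \cite[Lemma 4.3]{Odoni}.
\end{proof}

\subsection{Coefficients of Bounded Degree}
The first part of the next corollary is an analogue, in every degree and for rational functions as well, of the count of Hindes and Jones \cite[Theorem 1.5]{HJ} for quadratic polynomials. Their exceptional proportion is $O(B^{-1/2}\log B)$.

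\begin{corollary}
Fix $N\geq1$.
\begin{enumerate}
\item Among the $\ba\in\mathbb Z[T]_N^m$ with coefficients of absolute value at most $B$, all but a proportion $O(1/B)$ are such that $f_\ba$ is maximal at every level over $\overline\bQ(T)$.
\item As $q$ runs through the powers of a fixed prime, all but a proportion $O(1/q)$ of the $\ba\in\F_q[T]_N^m$ are such that $f_\ba$ is maximal at every level over $\overline\F_q(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}(2), with $k=\overline\bQ$ or $k=\overline\F_p$, the exceptions lie on a fixed hypersurface.
\end{proof}

\end{document}
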